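\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\proofname}{{\sc Proof}}
\renewcommand{\qedsymbol}{{\it Q.E.D}}
\newcommand{\co}{\mathcal O}
\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Stable bundles and surface groups]{The Narasimhan--Seshadri theorem in higher dimensions with bounds independent of the rank}
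\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Theta)$ be a smooth polarized complex variety of dimension $d$. We show that the Narasimhan--Seshadri theorem on one complete intersection curve governs all stable bundles of degree $0$ with $-\ch_2\cdot\Theta^{d-2}\le c$, whatever their rank. Up to a central torus, which has to be excepted, their holonomy groups are preserved on every smooth curve cut out by members of $|m\Theta|$ once $m\ge 256c+3$. The earlier bound in rank $r$ was roughly $r^{r^2}c$. For every surface we determine the best possible bound up to an additive constant, and we prove the corresponding upper bound in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d\ge2$ with an ample divisor $\Theta$. On a curve, the theorem of Narasimhan and Seshadri describes the stable bundles of degree $0$ by means of a concrete group, the fundamental group. Balaji and Parameswaran \cite{BP} found an analogue on $X$ with no condition on the higher Chern classes. They call a bundle {\em lf-graded} if it is an iterated extension of stable vector bundles of degree $0$, and prove that these bundles are the representations of an affine group scheme $\varpi(X,x)$. The image $H\subset GL(E_x)$ of the representation attached to $E$ is the {\em holonomy group} of $E$. For polystable bundles it is the group of Balaji and Koll\'ar \cite{BK1}.

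The group $\varpi(X,x)$ is made concrete by restriction to curves. By a {\em curve of type $m$} we mean a smooth complete intersection $C$ of $d-1$ members of $|m\Theta|$; we take $x\in C$. If $E|_C$ is semistable, it has a holonomy group $H_C\subset H$. If $E|_C$ is polystable, $H_C$ is the Zariski closure of the image of the unitary representation of $\pi_1(C,x)$. Theorem 2 of \cite{BP} compares $H_C$ with $H$ for polystable $E$ and every curve of type $m$, when $m$ exceeds an explicit bound. That bound comes from Jordan's theorem on finite linear groups, and in rank $r$ it is roughly $r^{r^2}\Delta(E)$ (see \cite{BK2}). Balaji and Koll\'ar \cite{BK2} obtained a bound polynomial in $r$ for {\em general} curves.

In this paper we remove the rank from the problem, for all smooth curves and all lf-graded bundles. We then find the true size of the bound.

We need some notation. The {\em charge} of a bundle is
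\[
c(E)=-\ch_2(E)\cdot\Theta^{d-2};
\]
it equals $c_2(E)\cdot\Theta^{d-2}$ when $c_1(E)=0$. Let $\mathcal S(c)$ be the class of lf-graded bundles, of any rank, each of whose stable factors has charge at most $c$. Let $H^\flat$ be the intersection of the kernels of the characters of $H^o$. It is generated by the unipotent radical and the derived group of $H^o$. We say that $C$ {\em captures the holonomy} of $E$ if $E|_C$ is semistable, $H_C\supset H^\flat$, and $H_C$ meets every component of $H$. Finally, $H/H^o$ defines a connected \'etale cover $X'\to X$, and each character $\chi$ of $H^o$ defines a line bundle $L_\chi$ of degree $0$ on $X'$. We write $C'$ for the inverse image of $C$ in $X'$.

\medskip
\noindent{\sc Theorem 1.} {\it Let $C$ be a curve of type $m\ge 256c+3$, and let $E\in\mathcal S(c)$.
\begin{enumerate}
\item The stable factors of $E$ remain stable on $C$, and $C$ captures the holonomy of $E$.
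\item $H_C\cap H^o$ is the intersection of the kernels of those $\chi$ for which $L_\chi|_{C'}$ is trivial.
\item $H_C=H$ if every $L_\chi$ is numerically trivial, for instance if $H^o$ is semisimple. If $m\Theta$ is very ample and $C$ is very general, then $H_C=H$ for all $E\in\mathcal S(c)$ at once.
\end{enumerate}}
\medskip

The torus $H^o/H^\flat$ can really be lost on special curves of every type, so it must be excepted in \cite[Theorem 2]{BP} as well (Example \ref{torus}).

Since the rank plays no role, one surface group serves for a whole tensor category. Let $\mathcal C_c$ be the Tannaka category generated by all stable bundles of degree $0$ and charge at most $c$, and let $\varpi_c(X,x)$ be the corresponding quotient of $\varpi(X,x)$.

\medskip
\noindent{\sc Corollary 2.} {\it Let $m\ge256c+3$ with $m\Theta$ very ample, and let $C$ be a very general curve of type $m$. Then $\pi_1(C,x)$ has Zariski dense image in $\varpi_c(X,x)$. Thus $\mathcal C_c$ is a full tensor subcategory of the category of unitarizable representations of $\pi_1(C,x)$, and a bundle in $\mathcal C_c$ is stable if and only if its representation is irreducible. If all connected finite \'etale covers of $X$ have Picard number one, this holds for every curve of type $m$.}
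\medskip

Let $m_X(c)$ be the least integer such that every curve of type $m\ge m_X(c)$ captures the holonomy of every $E\in\mathcal S(c)$. Let $\nu$ be the least positive degree of a line bundle on $X$, and $\delta$ the least degree of a nonzero effective divisor. Put
\[
\kappa=\max\{1/\nu,\ 2/\delta\}\le2 .
\]

\medskip
\noindent{\sc Theorem 3.} {\it There is a constant $b=b(X,\Theta)$ such that $m_X(c)\le\kappa c+b$ for all $c\ge 0$. If $X$ is any surface, or if $X=(\bp^1)^d$ with $\Theta=\co(1,\dots,1)$, then
\[
m_X(c)=\kappa c+O(1).
\]}

On $\bp^2$, for example, stability survives for $m\ge c+2$, while the holonomy requires $m\ge 2c+O(1)$ and no more.

Let us indicate the methods. Theorem 1 rests on a vanishing theorem which says that, for the purposes of Reider's method, $\sqrt{c}$ behaves subadditively under tensor products. We prove it by reduction modulo $p$, with Langer's estimates \cite{La}. The idea that Frobenius pull-backs make regularity additive is Arapura's \cite{Ar}; for a single stable bundle there are vanishing theorems of Sun \cite{Su}. We combine this with Larsen's alternative and the theorem of Guralnick and Tiep \cite{GT}. Results of this kind were first applied to holonomy groups in \cite{BK1}, and through them we depend on the classification of finite simple groups.

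Theorem 3 needs a different argument. A tensor on $C$ extends to a rational tensor on $X$ with few poles. The values of this extension lie in one closed orbit, and an affine line in such an orbit cannot have small degree. This forces $\End E$ to be very unstable along the poles, which Bogomolov's inequality forbids.

{\bf Outline}: Section 2 treats the restriction of stable bundles, and Section 3 the vanishing theorem. Section 4 contains the group theory. Theorem 1 and Corollary 2 are proved in Section 5. The upper bound in Theorem 3 occupies Sections 6 and 7, and the lower bound Section 8. The last section lists what remains open.

\section{Restriction of stable bundles to divisors}

In this section and the next, $(Y,\Theta)$ is a smooth, geometrically connected, polarized projective variety of dimension at least $2$ over a field of characteristic $0$. Stability refers to subsheaves defined over this field. We put $\theta=\Theta^{\dim Y}$ and $V(m)=V\otimes\co(m\Theta)$, and abbreviate $\ch_2\cdot\Theta^{\dim Y-2}$ to $\ch_2$. We freely use that tensor products preserve semistability and polystability; see \cite{HL} for this and the other standard facts.

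If a torsion-free sheaf $W$ has Harder--Narasimhan factors of ranks $r_i$ and slopes $\mu_i$, then Bogomolov's inequality and the Hodge index theorem give
\begin{equation}\label{bog}
2\theta\ch_2(W)\le\sum r_i\mu_i^2 .
\end{equation}
The next two statements refine the argument of Bogomolov and Langer \cite[Theorem 5.2]{La}. For rank two, compare Hein \cite{He}.

\begin{lem}\label{two}
Let $c\ge0$, $e>0$, $m>c/e+e/\theta$ and $T=m\theta$. Suppose that all $\mu_i$ lie in $[0,T]$, that $\deg W=\rho T$ with $\rho$ an integer, and that $\ch_2(W)\ge\rho m^2\theta/2-c$. Then $W$ has a saturated subsheaf of rank $\rho$ and degree $\rho T-u$, with $0\le u<\min(e,T/2)$.
\end{lem}

\begin{proof}
By \eqref{bog}, $\sum r_i\mu_i(T-\mu_i)\le2\theta c$. Let $W_+$ be the step of the filtration with slopes $>T/2$, and put
\[
u=\sum_{\mu_i>T/2}r_i(T-\mu_i),\qquad u'=\sum_{\mu_i\le T/2}r_i\mu_i .
\]
The hypothesis implies $m^2\theta>4c$, so $u+u'\le4c/m<T$. Since $u-u'=(\rk W_+-\rho)T$, we get $\rk W_+=\rho$ and $u=u'<T/2$. Each $\mu_i$ is within $u$ of $0$ or of $T$, so $2u(T-u)\le2\theta c$. The function $u(T-u)$ increases on $[0,T/2]$ and $e(T-e)>\theta c$. Hence $u<e$.
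\end{proof}

\begin{prop}\label{restr}
Let $E,E'$ be stable bundles on $Y$ of degree $0$ and charge at most $c$.
\begin{enumerate}
\item Suppose that $e$ divides the degree of every line bundle on $Y$, and that $m>c/e+e/\theta$. Then $E$ is stable on every smooth $Y'\in|m\Theta|$.
\item Suppose that every nonzero effective divisor has degree at least $e$, and that $m>2c/e+e/\theta$. Then $H^1(Y,E'\otimes E^*(-m))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N\subset E|_{Y'}$ have rank $0<\rho<\rk E$ and degree $\ge0$. Let $W\subset E(m)$ be the inverse image of $N(m)$. Then $E\subset W$, $\deg W=\rho T$ and $\ch_2(W)=-c(E)+\deg N+\rho m^2\theta/2$. By Lemma \ref{two}, $W_+(-m)\subset E$ has rank $\rho$ and degree $>-e$. So its degree is $\ge0$, contrary to stability.

(2) Apply Lemma \ref{two}, with $2c$ in place of $c$, to an extension $0\to E'\to W\to E(m)\to0$, where $\rho=\rk E$. The map $W_+\to E(m)$ is injective, since otherwise $\deg W_+\le(\rho-1)T$. Its determinant vanishes on an effective divisor of degree $u<e$, which must be zero. As $W_+$ is reflexive, the map is an isomorphism and the extension splits.
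\end{proof}

\subsubsection{\bf The generic flag through a curve}
Let $C\subset X$ be a curve of type $m$ with equations $f_1,\dots,f_{d-1}$. Let $\Omega=\bc(a_{ij})$, where the $a_{ij}$, $1\le i,j\le d-1$, are indeterminates. Put $g_i=\sum_ja_{ij}f_j$ and $X_i=\{g_1=\dots=g_i=0\}\subset X_\Omega$. Thus $X_0=X_\Omega$ and $X_{d-1}=C_\Omega$.

\begin{lem}\label{flag}
Each $X_i$ is smooth and geometrically connected. For $i\le d-2$ the map $\Pic X\to\Pic X_i$ is onto.
\end{lem}

\begin{proof}
Connectedness holds because $\Theta$ is ample, and smoothness along $C$ because the $df_j$ are independent there. Over $X\setminus C$, the equations $g_1=\dots=g_i=0$ define a vector bundle with coordinates $a_{ij}$. The generic fibre of its projection to the space of matrices is $X_i\setminus C$. So $X_i\setminus C$ is smooth, and its divisor classes come from $X$. Finally, $C$ is a divisor in $X_i$ only for $i=d-2$, and then its class is $m\Theta$.
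\end{proof}

Passing from $X$ to $X_i$ multiplies degrees, charges and $\theta$ by $m^i$. In particular $\nu m^i$ divides the degree of every line bundle on $X_i$, for $i\le d-2$. Proposition \ref{restr}(1) now gives the following.

\begin{cor}\label{stable}
A stable bundle on $X$ of degree $0$ and charge at most $c$ is stable on every $X_i$, and on $C$, if $m>c/\nu+\nu/\Theta^d$. This holds when $m>c+1$.
\end{cor}

\section{A vanishing theorem for tensor products}

\begin{thm}\label{poles}
Let $E_1,\dots,E_n$ be semistable bundles of degree $0$ on $Y$ with $c(E_i)\le c_i$, and let $V=E_1\otimes\dots\otimes E_n$. Let $e>0$ be a real number with
\[
3e\le m\theta,\qquad e(m-e/\theta)>\Big(\sum\sqrt{c_i}\Big)^2 .
\]
Then every class in $H^1(Y,V(-m))$ is killed by the equation of an effective divisor of degree less than $e$.
\end{thm}

A class gives an extension
\begin{equation}\label{ext}
0\to V\to W\to\co(m)\to0 .
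\end{equation}
It suffices to show that
\begin{equation}\label{goal}
\mu_{\max}(W)>m\theta-e .
\end{equation}
Indeed $\mu_{\min}(W)\ge0$ and $\deg W=m\theta$, so the maximal destabilizing subsheaf is then a line bundle. It maps onto $\co(m\Theta-D)\subset\co(m)$ for an effective $D$ of degree less than $e$, and $D$ kills the class.

To prove \eqref{goal} we may extend the ground field. By the restriction theorem of Mehta and Ramanathan we may also replace $Y$ by a general complete intersection surface of high degree; this multiplies $\theta$, $c_i$, $e$ and $\mu_{\max}(W)$ by the same number. Now spread everything out over a finitely generated ring, so that the $E_i$ and the Harder--Narasimhan factors of $W$ are semistable on all geometric fibres. We work on closed geometric fibres of characteristic $p\to\infty$, with Frobenius morphism $F$. Until the end of the proof, the constants in $O(\ )$ may depend on everything except the fibre.

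We use two results of Langer \cite[Corollary 2.5, Theorem 5.1]{La} on torsion-free sheaves $M$ of bounded rank. First, $\mu_{\max}(F^*M)\le p\,\mu_{\max}(M)+O(1)$. Second, \eqref{bog} holds with an error $O(1)$. Suppose that $\mu_{\max}(M)\le O(1)$ and $\deg M=-y$ with $0\le y=O(p)$, and that the last Harder--Narasimhan quotient of $M$ has rank $\rho$ and slope $-z$. Then
\begin{equation}\label{bogp}
\rho z\le y+O(1),\qquad 2\theta\ch_2(M)\le yz+O(p)\le y^2+O(p).
\end{equation}

\begin{lem}\label{regular}
Let $E$ be one of the $E_i^*$, with charge at most $c$. Fix $\tau,\epsilon>0$ with $3\epsilon\le\tau\theta$ and $\epsilon(\tau-\epsilon/\theta)>c$, and put $t=\lfloor p\tau\rfloor$. For $p\gg0$ there is a locally free subsheaf $G\subset F^*E$ of full rank with $\deg G\ge-p\epsilon$ and $H^1(G\otimes K_Y(t))=0$.
\end{lem}

\begin{proof}
Put $T=t\theta$. Consider the locally free $G\subset F^*E$ of full rank for which $u=-\deg G$ satisfies $u\le p\epsilon$ and
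\begin{equation}\label{star}
2\theta\ch_2(G)\ge-2\theta p^2c+2Tu-u^2 .
\end{equation}
One of them is $F^*E$. Choose one with $u$ maximal, and suppose that the cohomology group is not zero. Serre duality gives a nonsplit extension $0\to\co(-t)\to M\to G\to0$. We have $\theta c<\frac29(\tau\theta)^2$ and $u\le 2T/3$, so
\[
2\theta\ch_2(M)\ge T^2-2\theta p^2c+2Tu-u^2\ge\tfrac12(T+u)^2+\tfrac1{18}T^2-O(p).
\]
By \eqref{bogp}, $z$ exceeds $(T+u)/2$ by a fixed positive multiple of $p$, and therefore $\rho=1$. Write the last quotient as $I_Z\otimes L$, with $\deg L=-z$. Since $\mu_{\min}(G)\ge-u-O(1)>-z$, the map $\co(-t)\to L$ is nonzero. It is not an isomorphism, because the extension does not split. So $z<T$.

The kernel $G'$ of $M\to I_Z\otimes L$ is locally free and embeds in $G$. Its degree is $-u'$, where $u'=T+u-z$, and $u<u'<(T+u)/2$. Since $\theta L^2\le z^2$,
\begin{align*}
2\theta\ch_2(G')\ge2\theta\ch_2(M)-z^2
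&\ge-2\theta p^2c+2Tu'-u^2-(u'-u)^2\\
&\ge-2\theta p^2c+2Tu'-u'^2 .
\end{align*}
So $G'$ satisfies \eqref{star}. Applying \eqref{bogp} to $G'$ gives $u'(p\tau\theta-u')\le\theta p^2c+O(p)$. Now $u'<p\tau\theta-p\epsilon$, and on the interval $[p\epsilon,p\tau\theta-p\epsilon]$ the left side is at least $p^2\epsilon(\tau\theta-\epsilon)$. As $\epsilon(\tau\theta-\epsilon)>\theta c$, we get $u'<p\epsilon$ for large $p$. This contradicts the choice of $G$.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{poles}}]
Choose $w_i>0$ with $w=\sum w_i<1$ and $w_i^2e(m-e/\theta)>c_i$. Lemma \ref{regular}, with $\tau=w_im$ and $\epsilon=w_ie$, gives subsheaves $G_i\subset F^*E_i^*$ and integers $t_i$.

Fix a very ample line bundle $A$. The bundle $M_i=G_i\otimes K_Y(t_i)\otimes A$ is $0$-regular with respect to $A$. The condition on $H^1$ is the lemma, and the condition on $H^2$ follows from $\mu_{\min}(G_i)\ge-pw_ie-O(1)$ and Serre duality. So $M_i$ is globally generated, and the kernel of the evaluation map is $a$-regular, where $a\ge1$ bounds the regularity of $\co_Y$. Hence each $M_i$, and therefore $\bigotimes M_i$, is the cokernel of a map from a sum of copies of $A^{-a}$ to a trivial bundle. Since $pm-\sum t_i\to\infty$, Serre vanishing gives
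\[
H^1\big(G_1\otimes\dots\otimes G_n\otimes K_Y(pm)\big)=0\qquad(p\gg0).
\]

Let $B$ be the sum of the divisors of the determinants of the inclusions $G_i\subset F^*E_i^*$. Then $\deg B\le pwe$, and $F^*V^*(-B)\subset\bigotimes G_i\subset F^*V^*$ by Cramer's rule. So the map
\[
H^1(F^*V^*(-B)\otimes K_Y(pm))\to H^1(F^*V^*\otimes K_Y(pm))
\]
is zero. By duality $B$ kills $H^1(F^*V(-pm))$. Thus $\co(pm\Theta-B)$ lifts to $F^*W$ in the pull-back of \eqref{ext}, and
\[
p\,\mu_{\max}(W)+O(1)\ge p(m\theta-we).
\]
Letting $p\to\infty$ proves \eqref{goal}.
\end{proof}

\begin{cor}\label{lefschetz}
Let $E_1,\dots,E_n$ be stable bundles of degree $0$ on $X$, and let $V$ be their tensor product. Let $C$ be a curve of type $m\ge\big(\sum\sqrt{c(E_i)}\big)^2+3$. Then $H^q(X,V)\to H^q(C,V|_C)$ is bijective for $q=0$ and injective for $q=1$.
\end{cor}

\begin{proof}
By Corollary \ref{stable} the factors are stable on each $X_i$. For $i\le d-2$ apply Theorem \ref{poles} to $X_i$ with $e=m^i$. By Lemma \ref{flag} an effective divisor of degree less than $m^i$ is zero, so $H^1(X_i,V(-m))=0$. Also $H^0(X_i,V(-m))=0$ by semistability. Now restrict step by step.
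\end{proof}

\section{Holonomy groups and tensors of small degree}

\subsubsection{\bf Finite subgroups}
We quote the following results.

\smallskip
(A) \cite[Theorems 1.4 and 2.12]{GT}. Let $G$ be $SL(V)$ with $\dim V\ge2$, or $Sp(V)$, or $O(V)$ with $\dim V\ge5$. If $\Lambda\subset G$ is finite, then $\End_\Lambda(V^{\otimes j})\ne\End_G(V^{\otimes j})$ for some $j\le4$, with two exceptions. They are $SL_2(5)\subset SL_2$ and $2J_2\subset Sp_6$, and for them $j=6$ works.

\smallskip
(B) \cite[Theorem 1.6, Table I]{GT}. If $\dim V=8$ and a finite $\Lambda\subset O(V)$ has the same commutant on $V^{\otimes3}$ as $O(V)$, then $|\Lambda|$ has no prime factor $>7$.

\smallskip
(C) \cite{Bo}, \cite{LS}; see \cite[Theorem 0 and \S2.2]{Li}. Let $\Lambda$ be a finite subgroup of an adjoint exceptional complex group that lies in no proper closed subgroup of positive dimension. Then either $\Lambda$ lies in one of
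\begin{gather*}
2^3.SL_3(2),\quad 3^3.SL_3(3),\quad 3^{3+3}.SL_3(3),\quad 5^3.SL_3(5),\\
2^{5+10}.SL_5(2),\quad (\mathrm{Alt}_5\times \mathrm{Alt}_6).2^2,
\end{gather*}
or $\Lambda$ is almost simple, with socle in an explicit finite list. The members of that list whose automorphism group has order divisible by $13$ are
\[
L_2(13),\ L_2(25),\ L_2(27),\ L_3(3),\ G_2(3),\ {}^3D_4(2),\ {}^2F_4(2)',\ {}^2B_2(8).
\]
Consequently, if $13$ divides $|\Lambda|$, no other prime $>7$ does.

\begin{prop}\label{finite}
Let $G$ be an adjoint simple complex group with Lie algebra $\mathfrak g$. Every finite subgroup $\Lambda$ has more invariants than $G$ in $(\bc\oplus\mathfrak g)^{\otimes8}$.
\end{prop}

\begin{proof}
Suppose not. Then $\mathfrak g$ and its second and third Cartan powers are irreducible under $\Lambda$, so their dimensions divide $|\Lambda|$.

In the classical types, lift $\Lambda$ to $SL(V)$, to $Sp(V)$ with $\dim V\ge4$, or to $SO(V)$ with $\dim V\ge7$. For $SL(V)$ we have $\End V=\bc\oplus\mathfrak g$, which contradicts (A). In the other two cases each constituent of $\End V$ occurs in $(\bc\oplus\mathfrak g)^{\otimes2}$, so the commutants on $V^{\otimes j}$ agree for $j\le4$. In this range $SO(V)$ and $O(V)$ have the same commutant, unless $\dim V=8$ and $j=4$. By (A) and (B), only $\mathfrak{sp}_6$ and $\mathfrak{so}_8$ remain, and $11\nmid|\Lambda|$ in both cases. But the third Cartan powers have dimensions $462$ and $1925$, which are multiples of $11$.

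In the exceptional types (C) applies, since $\Lambda$ is irreducible on $\mathfrak g$. The third Cartan powers have the following dimensions.
\[
\begin{array}{c|c|c|c|c}
G_2&F_4&E_6&E_7&E_8\\ \hline
3{\cdot}7{\cdot}13&2^3{\cdot}7{\cdot}13{\cdot}17&2{\cdot}3^2{\cdot}11{\cdot}13{\cdot}17&2{\cdot}3{\cdot}7{\cdot}13{\cdot}19{\cdot}23&5^4{\cdot}7{\cdot}13{\cdot}31
\end{array}
\]
For $G_2$ the second has dimension $77$. In each case this contradicts (C).
\end{proof}

\subsubsection{\bf A criterion}
Recall from \cite{BP} that the representations of $H$ form a full subcategory of the bundles on $X$. In particular $H^0(X,V)=V_x^H$ for a bundle $V$ in this category, and likewise on $C$. If $R$ is the unipotent radical of $H$, then $H/R$ is the holonomy group of the sum $\gr E$ of the stable factors of $E$. Let $\pi:X'\to X$ be the cover defined by $H/H^o$.

\begin{prop}\label{criterion}
A curve $C$ of type $m$ captures the holonomy of an lf-graded bundle $E$ if the following hold.
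\begin{enumerate}
\item[(a)] $\gr E|_C$ is polystable.
\item[(b)] Every section over $C$ of $(\End\gr E)^{\otimes8}\otimes\pi_*\co_{X'}$ extends to $X$.
\item[(c)] $H^1(X,\End\gr E)\to H^1(C,\End\gr E|_C)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
The curve $C'$ is a complete intersection of ample divisors, hence connected. So $H_C$ maps onto $H/H^o$.

Suppose first that $E=\gr E$. Put $U=E_x$ and $K=H_C\cap H^o$; both $H$ and $K$ are reductive. The bundle $\pi_*\co_{X'}$ corresponds to the regular representation of $H/H^o$. So (b) says that $K$ and $H^o$ have the same invariants in $(\End U)^{\otimes8}$, and hence in lower powers. A $K$-equivariant projection of $\End U$ onto $\Lie K$ is then $H^o$-equivariant, so $\Lie K$ is an ideal of $\Lie H$. If it omitted a simple ideal $\mathfrak g$, then $K$ would have finite image in the adjoint group of $\mathfrak g$, contrary to Proposition \ref{finite}. So $K\supset H^\flat$.

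In general it remains to show that $H_C\supset R$, that is, that $H_C\cap R$ maps onto $\bar R=R/[R,R]$. The simple constituents of the $H/R$-module $\bar R$ occur in $\End\gr E_x$. By (a) and (b), every $H_C$-submodule of $\bar R$ is therefore an $H$-submodule. So if the image of $H_C\cap R$ is proper, it dies in a simple quotient $M$ of $\bar R$. By the Levi decomposition, $H$ maps onto $M\rtimes H/R$. The image of $H_C$ meets $M$ trivially and is thus reductive. The affine action of $M\rtimes H/R$ on $M$ defines an extension of $\bc$ by $M$ that splits over $H_C$ but not over $H$. This contradicts (c).
\end{proof}

\section{The Narasimhan--Seshadri representation of a fixed curve}

The torus $H^o/H^\flat$ is controlled by the following lemma. Its second part is in essence Weil's equivalence criterion \cite{We}; the use of the index theorem on a cover follows Nori \cite{No}.

\begin{lem}\label{weil}
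Let $X'\to X$ run over the connected finite \'etale covers. For every curve $C$ of type $m$, the map $\Pic X'\to\Pic C'$ is injective on numerically trivial line bundles. If $m\ge3$, $m\Theta$ is very ample and $C$ is very general, all these maps are injective.
\end{lem}

\begin{proof}
For numerically trivial $L$, the Koszul complex and Kodaira vanishing give $H^0(X',L)=H^0(C',L)$. This proves the first assertion.

There are countably many covers, and each $\Pic X'$ has countably many components, all proper. The curves $C$ for which a given component meets the kernel form a closed set. Suppose that this set contains all curves of type $m$; we must show that the component is that of $\co_{X'}$. By the first assertion we get a rational map from the rational parameter space to the component, and such a map is constant. So one line bundle $L$ is trivial on every $C'$.

Let $S$ be a general intersection of $d-2$ members of $|m\Theta|$, with inverse image $S'$. Take a Lefschetz pencil in $|m\Theta|$ on $S$. Suppose that a member, or its inverse image, splits as $A+B$. Put $a=A\cdot(A+B)$ and $b=B\cdot(A+B)$. The index theorem gives
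\[
A\cdot B\ge ab/(a+b)\ge\min(a,b)/2 .
\]
On $S$ this is impossible, since $A\cdot B=1$ and $a,b\ge m\ge3$. So the members are irreducible. On $S'$ the curves $A$ and $B$ then cover the member with degrees $a/C^2$ and $b/C^2$. Counting branches over the node gives $A\cdot B\le2\min(a,b)/C^2$, which is impossible as $C^2\ge9$.

So the induced pencil on $S'$ has integral members, and on its total space $L$ is a multiple of the fibre. As $L$ has degree $0$ on the exceptional sections, $L|_{S'}$ is trivial. By the Lefschetz theorem so is $L$.
\end{proof}

\begin{proof}[{\sc Proof of Theorem 1}]
Corollary \ref{stable} gives stability and condition (a) of Proposition \ref{criterion}. The bundle in (b) is a direct sum of tensor products of sixteen stable bundles of charge at most $c$ and one of charge $0$. Since $(16\sqrt c)^2=256c$, Corollary \ref{lefschetz} gives (b), and also (c). This proves (1).

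Put $K=H_C\cap H^o$. It contains $H^\flat$, so it is the intersection of the kernels of the characters trivial on it. The bundle $\pi_*L_\chi$ corresponds to the representation induced from $\chi$. Hence $H^0(C',L_\chi)\ne0$ if and only if $\chi|_K=1$, and $H^0(X',L_\chi)\ne0$ if and only if $\chi=1$. This gives (2), and (3) follows from Lemma \ref{weil}.
\end{proof}

\begin{proof}[{\sc Proof of Corollary 2}]
The group $\varpi_c(X,x)$ is the limit of the holonomy groups of the polystable $E\in\mathcal S(c)$. By Theorem 1(3), $\pi_1(C,x)$ is Zariski dense in each of them. For the last assertion, note that on a variety of Picard number one a line bundle of degree $0$ is numerically trivial.
\end{proof}

\begin{example}\label{torus}
Let $X=\bp^1\times\bp^1$, $\Theta=\co(1,1)$, $L=\co(1,-1)$ and $E=L\oplus L^{-1}$. Then $c_1(E)=0$, $c(E)=2$ and $H=\mathbb G_m$. Let $\phi,\psi:\bp^1\to\bp^1$ have degree $m$ and disjoint branch loci. The curve $C=\{\phi(x)=\psi(y)\}$ is smooth of type $m$, and $L^m|_C$ is trivial. So $H_C$ is finite, however large $m$ is.
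\end{example}

\section{Affine lines in homogeneous spaces}

The next proposition is the source of the constant $2$ in Theorem 3. Its point is that the degree of the curve is at least the degree of the tensor, however large the latter may be.

\begin{prop}\label{lines}
Let $U$ be a finite dimensional complex vector space, and let $K\subset GL(U)$ be a reductive subgroup, possibly disconnected, which contains the scalars. There are $k\ge1$ and a $K$-fixed vector $w$ in a direct sum of copies of $(\End U)^{\otimes k}$ with the following property. For every nonconstant morphism $\gamma:\mathbb A^1\to GL(U)/K$ over an algebraically closed field $\mathbf k\supset\bc$, the polynomial $\gamma(t)w$ has degree at least $k$.
\end{prop}

\begin{proof}
Let $K$ act on $M=\End(\End U)$ by right multiplication through $\Ad$. Let $\phi_j$ be homogeneous generators of $\bc[M]^K$, let $k$ be a common multiple of their degrees, and let $w$ be a basis of the $K$-invariants in $(\End U)^{\otimes k}$. The value at $\Ad g$ of an invariant of degree $k$ is a linear function of $gw$.

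Suppose that $\deg\gamma w<k$, and put $\epsilon=1-1/k$. Let $\mathbb F=\mathbf k((1/t))$, with an absolute value trivial on $\mathbf k$ and $|t|>1$. A basis of $U$ gives the maximum norm on vectors and matrices. As $\mathbb A^1$ is simply connected, $\gamma$ lifts to $GL(U)/K^o$, and then to some $g\in GL(U)(\mathbb F)$ by Steinberg's theorem. We have $|\phi_j(\Ad g)|\le|t|^{\epsilon\deg\phi_j}$.

The $K$-orbit of $t^{-\epsilon}\Ad g$ is closed, and its image in $M/\!/K$ is integral. By semistable reduction in invariant theory, the orbit has an integral point over a finite extension $\mathbb F'=\mathbf k((t^{-1/N}))$. (Over the valuation ring, the closure of the orbit has closed image in the quotient, so it meets the special fibre.) Thus
\begin{equation}\label{small}
\|\Ad(g\alpha_0)\|\le|t|^\epsilon\quad\text{for some }\alpha_0\in K^o(\mathbb F').
\end{equation}

We make this Galois invariant by means of the extended building $\mathcal B$ of $K^o$ over $\mathbb F'$ \cite{BT}. A point of $\mathcal B$ defines a norm $x(v)=|\alpha^{-1}v|_\lambda$ on $U\otimes\mathbb F'$. Here $\alpha\in K^o(\mathbb F')$, $\lambda$ is a real cocharacter of a fixed maximal torus, and $|\sum v_\chi|_\lambda=\max|v_\chi|e^{\langle\chi,\lambda\rangle}$ in terms of weight vectors. Put
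\[
\omega(x)=\sup_v\frac{x(v)}{|gv|}\cdot\sup_v\frac{|gv|}{x(v)} .
\]
On each apartment, $\log\omega$ is a sum of two maxima of affine functions whose linear parts are, up to sign, weights of $U$. So it is convex and continuous on $\mathcal B$. It is Galois invariant because $g$ is defined over $\mathbb F$. By \eqref{small} the closed convex set $\{\omega\le|t|^\epsilon\}$ is not empty, so it contains a Galois fixed point $(\alpha,\lambda)$. Put $u=g\alpha$. A suitable multiple $y$ of the norm $|u^{-1}(\cdot)|_\lambda$ is Galois invariant and satisfies
\begin{equation}\label{sandwich}
|v|\le y(v)\le|t|^\epsilon|v| .
\end{equation}

Let $\partial=t\,d/dt$. We claim that $y(\partial v)\le y(v)$. The projections onto the Galois eigenspaces do not increase $y$, so we may take $v$ to be an eigenvector. Then $v=t^jv_0+v'$ with $v_0\neq0$ constant and $|v'|\le|t|^{j-1}$. By \eqref{sandwich}, both $y(v')$ and $y(\partial v')$ are less than $y(t^jv_0)$, which proves the claim.

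The operator $u\partial u^{-1}$ does not increase $y$ either, because $\partial$ does not increase $|\cdot|_\lambda$. Subtracting, we find that $u^{-1}\partial u$ has operator norm at most $1$ for $|\cdot|_\lambda$. Let $\mathfrak p$ be a $K$-stable complement to $\Lie K$ in $\End U$. The projection onto $\mathfrak p$ respects weight spaces, so it does not increase this operator norm. Hence $\xi=u\,(u^{-1}\partial u)_{\mathfrak p}\,u^{-1}$ has operator norm at most $1$ for $y$, and $\|\xi\|\le|t|^\epsilon<|t|$.

Identify the tangent space of $GL(U)/K$ at $uK$ with $u\mathfrak pu^{-1}\subset\End U$. Then $\xi=t\gamma'(t)$, a polynomial divisible by $t$. So $\xi=0$ and $\gamma$ is constant.
\end{proof}

\section{The optimal bound}

In the following theorem, unlike Corollary \ref{lefschetz}, the coefficient of $c$ does not depend on the number of factors.

\begin{thm}\label{sharp}
For each $n$ there is $b_n=b_n(X,\Theta)$ with the following property. Let $E_1,\dots,E_n$ be stable bundles on $X$ of degree $0$ and charge at most $c$, and let $C$ be a curve of type $m\ge\kappa c+b_n$. Then every section of $E_1\otimes\dots\otimes E_n$ over $C$ extends to $X$.
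\end{thm}

In this section the constants in $O(\ )$ depend only on $X$, $\Theta$ and $n$. We assume that $m-\kappa c$ is larger than such a constant, so Corollary \ref{stable} applies.

Put $E=\co\oplus\bigoplus E_i$ and $V=\End(E^{\otimes n})$, which has $\bigotimes E_i$ as a summand. The bundle $E|_C$ is unitary flat, and $H^0(C,V)$ is spanned by parallel self-adjoint endomorphisms. Suppose that one of these, $s$, does not extend to $X$. We shall prove that
\begin{equation}\label{aim}
m\le2c/\delta+O(1),
\end{equation}
which gives the theorem.

\subsubsection{\bf A rational extension}

\begin{lem}\label{divisors}
Fix $e$. There is an integer $j$ such that the following holds for all large $m$ and all $i\le d-2$. A nonzero effective divisor on $X_i$ of degree at most $em^i$ has degree at least $\delta m^i$, and its equation divides the restriction of a nonzero section of $\co(j)$ on $X_\Omega$.
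\end{lem}

\begin{proof}
By Lemma \ref{flag} the class of the divisor comes from some $L\in\Pic X$. We have $\deg L\le e$, and $L\cdot A\cdot\Theta^{d-2}\ge0$ for every ample $A$. The pairing $L\cdot A\cdot\Theta^{d-2}$ on numerical classes is nondegenerate, and $\Theta$ is interior to the ample cone. So $L$ lies in finitely many numerical classes. Hence $L^{-1}(j)$ has a section for a fixed $j$. For large $m$, the Koszul complex and Kodaira vanishing lift the equation of the divisor to a section of $L$ on $X_\Omega$. Both assertions follow.
\end{proof}

\begin{lem}\label{rational}
There is a rational section $\tilde s$ of $V$ on $X$ which restricts to $s$, and whose polar divisor $D$ has degree $O(1)$ and does not contain $C$.
\end{lem}

\begin{proof}
Suppose that $hs$ extends to $X_{i+1}$, where $0\ne h\in H^0(X_\Omega,\co(j))$ and $j=O(1)$. The obstruction to extending it to $X_i$ lies in $H^1(X_i,V(j-m))$. The $2n$ factors of $V$ have charge $O(m)$ on $X$. So Theorem \ref{poles} applies on $X_i$, with $m-j$ in place of $m$ and with $e$ a constant multiple of $m^i$. By Lemma \ref{divisors}, the obstruction is killed by a nonzero section of $\co(j')$ with $j'=O(1)$.

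By descending induction, $hs$ extends to $X_\Omega$ for some $h\ne0$ with $j=O(1)$. This is a linear condition on $h$ defined over $\bc$, so we may take $h$ over $\bc$. Since $j<m$, $h$ does not vanish on $C$. Divide the extension by $h$.
\end{proof}

By assumption $D\ne0$. From now on we work on the surface $S=X_{d-2}$. Let $D_i$ be the components of $D$, and put
\[
D_S=D|_S,\qquad\Gamma_i=D_i\cap S,\qquad\Gamma=\textstyle\sum\Gamma_i .
\]
As in Lemma \ref{flag}, $\Gamma_i\setminus C$ is the generic fibre of a map from a vector bundle over $D_i\setminus C$. So $\Gamma_i$ is an integral curve over $\Omega$ which dominates $D_i$, and $D_S$ is the polar divisor of $\tilde s|_S$. We have $\deg\Gamma_i\ge\delta m^{d-2}$, and $\deg D_S$ and $\Gamma_i^2$ are $O(m^{d-2})$.

\subsubsection{\bf The polar curve}
For a geometric point $p\in\Gamma$, let $\sigma_p$ be the colength of $\co_{\Gamma,p}$ in its normalization. The next proof is a version of Teissier's idealistic Bertini theorem \cite{Te}.

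\begin{lem}\label{sing}
The sum $\sigma=\sum\sigma_p$ is $O(m^{d-2})$.
\end{lem}

\begin{proof}
Let $h_0$ be a local equation of $D_{\rm red}$ on $X$. Contract $dh_0$ with a general section of a fixed globally generated twist of $T_X$. We get a section $P$ of a line bundle on $D_{\rm red}$ which is nonzero on each component, and it has $O(m^{d-2})$ zeros on $\Gamma$. On a reduced curve in a smooth surface, the partial derivatives of the equation lie in the conductor, which has colength $2\sigma_p$ in the normalization. So it suffices to show that $dh_0(\beta^*T_X)=dh_0(\beta^*T_S)$ for each branch $\beta:\operatorname{Spec}\bar\Omega[[z]]\to\Gamma$.

Choose $j$ such that $\tau=\beta^*f_j$ has the least order. For $i\le d-2$, extend $\partial/\partial a_{ij}$ to $\bar\Omega$ and let it act on the coefficients of power series. Composing it with $\beta^*$ gives a derivation $v_i\in\beta^*T_X$. Differentiating $\beta^*h_0=0$ and $\beta^*g_l=0$, for $l\le d-2$, gives
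\[
dh_0(v_i)=0,\qquad dg_i(v_i)=-\tau,\qquad dg_l(v_i)=0\quad(l\ne i).
\]
Hence we are done if $v_i/\tau$ is regular, for these vectors then span a complement to $\beta^*T_S$.

If $p\notin C$, then $\tau$ is a unit. If $p\in C$, then $p$ is a complex point. Take coordinates $x,f_1,\dots,f_{d-1}$ over $\bc$ with $\beta^*x\ne0$, and choose $z$ so that $\beta^*x$ is a power of $z$. Then $v_i(x)=0$, and each $v_i(f_l)$ is divisible by $\tau$.
\end{proof}

\begin{lem}\label{slopes}
There is $t=c/\delta+O(1)$ such that the Harder--Narasimhan slopes of $E$ on the normalization of $\Gamma_i$ have absolute value at most $t\deg\Gamma_i$.
\end{lem}

\begin{proof}
Let $E'$ be a stable summand of $E$ or $E^*$. Suppose that on the normalization it has a quotient bundle $Q$ of rank $\rho$ and slope $-a$. Let $G$ be the kernel of the map from $E'|_S$ to the direct image of $Q$. Riemann--Roch gives
\[
\ch_2(G)\ge-cm^{d-2}+\rho\,(a-\sigma+\Gamma_i^2/2).
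\]
The sheaf $G$ lies between $E'(-\Gamma_i)$ and $E'$, and has degree $-\rho\deg\Gamma_i$. So \eqref{bog} gives $2\theta_S\ch_2(G)\le\rho(\deg\Gamma_i)^2$, where $\theta_S=m^{d-2}\Theta^d$. With Lemma \ref{sing} we get $a\le(c+O(1))m^{d-2}$.
\end{proof}

\subsubsection{\bf Reduction of the structure group}
Put $U=E_x$. Since $s_x$ is self-adjoint, the norm is critical at $s_x$ on its $GL(U)$-orbit. By \cite{KN} this orbit $\mathbf O=GL(U)/K$ is closed and $K$ is reductive. As $s$ is parallel, it takes its values in $\mathbf O$, in any local frame of $E$.

Let $f$ and $h$ be local equations of $C$ and $D_S$ on $S$. Since $\tilde s$ is regular on $C$, we have locally
\begin{equation}\label{local}
\tilde s=s_0+(f/h)\,s_1,\qquad s_0,s_1\ \text{regular}.
\end{equation}

We claim that $\tilde s|_S$ also takes its values in $\mathbf O$. Write $\mathbf O$ as the zero set of an equivariant polynomial map $\Phi$ to a representation $N$. By \eqref{local}, $\Phi(\tilde s)$ has entries in $\co_S[f/h]$, and the quotient of this ring by $f/h$ is $\co_C$. Suppose that $\Phi(\tilde s)$ has finite order $j\ge1$ along $C$. Dividing by $(f/h)^j$ gives a nonzero section of $E(N)\otimes\co(jD_S-jC)$ over $C$. This bundle is semistable of negative degree, a contradiction.

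Take $k$ and $w$ from Proposition \ref{lines}. The map $gK\mapsto gw$ is polynomial on the closed orbit $\mathbf O$. Applied to $\tilde s$, it gives a rational section $\Sigma$, on $S$, of a sum of copies of $(\End E)^{\otimes k}$. Let $\Psi=\sum a_i\Gamma_i$ be its polar divisor, with local equation $h_\Psi$. We have no bound for $k$, but $k$ will cancel.

\subsubsection{\bf A local estimate}
Let $p$ be a geometric point of $C\cap\Gamma$, and trivialize $E$ near $p$. Given formal coordinates $(x,y)$ at $p$, let $v_r$ be the monomial valuation with $v_r(x)=1$ and $v_r(y)=r$. On vectors we take the minimum over the entries. Put $\rho(r)=\max(0,-v_r(\tilde s))$.

\begin{lem}\label{newton}
Suppose that $v_r(h)$ is affine in $r$ on an open interval $J$. Then, on $J$, the function $\rho$ is convex with integer slopes, and $v_r(\Sigma)$ is concave. Suppose that near $r_0\in J$ the function $\rho$ is zero on one side and positive on the other. Then $v_{r_0}(\Sigma)=0$, and on the latter side $v_r(\Sigma)\le-k|r-r_0|$.
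\end{lem}

\begin{proof}
The first assertion holds because $h\tilde s$ and some $h^N\Sigma$ are power series. Write $r_0=a/b$ in lowest terms. The initial form of $h$ at $r_0$ is a monomial, so the reduction of $\tilde s$ at $v_{r_0}$ is a Laurent polynomial in $y^b/x^a$. By hypothesis it is not constant, and its nonzero exponents all have the same sign. It is therefore a nonconstant morphism $\gamma:\mathbb A^1\to\mathbf O$. The reduction of $\Sigma$ is $\gamma w$, and Proposition \ref{lines} applies.
\end{proof}

For a branch $\beta$ of $\Gamma$ at $p$, let $\mu_\beta$ be its multiplicity and $I_\beta$ its intersection number with $C$. Let $a_\beta$ be its coefficient in $\Psi$, and $z_\beta$ the order of vanishing of $h_\Psi\Sigma$ on its normalization.

\begin{lem}\label{estimate}
There is a number $\lambda_p\ge(C\cdot\Psi)_p/(C\cdot D_S)_p$ such that $z_\beta\ge\lambda_pI_\beta$ for all $\beta$. Moreover, one of the following holds:
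\begin{enumerate}
\item $\lambda_p\ge k$ and $p$ lies on $\Psi$;
\item $(C\cdot\Gamma)_p=O(\sigma_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the coordinates $(x,f)$, where $x=0$ is tangent neither to $C$ nor to any branch. The equation of $\beta$ has valuation $\min(I_\beta,r\mu_\beta)$. Let $r_1$ be the largest of the numbers $I_\beta/\mu_\beta$, attained at $\beta_1$. For $r\ge r_1$ we have $v_r(h)=(C\cdot D_S)_p$ and $v_r(h_\Psi)=(C\cdot\Psi)_p$.

Let $r_*\ge r_1$ be the least number such that $\rho$ vanishes on $[r_*,\infty)$. By \eqref{local}, $r_*\le(C\cdot D_S)_p$. The function $g(r)=v_r(h_\Psi\Sigma)$ is concave and $g(0)\ge0$, so $g(r)/r$ does not increase. Put $\lambda_p=g(r_*)/r_*$. Then
\[
z_\beta\ge\mu_\beta\,g(I_\beta/\mu_\beta)\ge\lambda_pI_\beta .
\]
Also $\Sigma$ is integral at $v_{r_*}$, so $g(r_*)\ge(C\cdot\Psi)_p$. This proves the first assertion.

If $r_*>r_1$, Lemma \ref{newton} shows that $\Sigma$ is not regular at $p$, and that $g$ has slope at least $k$ to the left of $r_*$. So (1) holds.

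Let $r_*=r_1$, and put $I=I_{\beta_1}$. For $\beta\ne\beta_1$ we have $(\beta\cdot\beta_1)\ge I_\beta$, so $(C\cdot\Gamma)_p\le I+\sigma_p$. If $\beta_1$ is singular, the elements of its semigroup below $I$ are multiples of $\mu_{\beta_1}\ge2$. Then $I\le2\sigma_p+1$ with $\sigma_p\ge1$, and (2) holds.

So let $\beta_1$ be smooth, with equation $y=f-y_0(x)$, where $y_0$ has order $I$. Write $h=y^\ell h_1$ with $y\nmid h_1$, and let $I_0$ be the order of $h_1(x,0)$. The coefficients of $D$ are bounded, so $\ell=O(1)$ and $I_0=O(\sigma_p)$. If $I\le(\ell+2)I_0$, then (2) holds.

Assume $I>(\ell+2)I_0$, and change to the coordinates $(x,y)$. This does not change $v_I$, so still $\rho(I)=0$. For $r\ge I_0$ we now have $v_r(h)=\ell r+I_0$. Hence $\rho(I_0)\le(\ell+1)I_0<I-I_0$. A convex function with integer slopes and these values vanishes on an interval to the left of $I$. On the other hand $\rho$ is eventually positive, since $\tilde s$ has a pole along $\beta_1$. Apply Lemma \ref{newton} at the right end of the zero set of $\rho$. By concavity the final slope of $v_r(\Sigma)$ is at most $-k$, which means that $a_{\beta_1}\ge k$. Thus $\lambda_p\ge(C\cdot\Psi)_p/I\ge k$, and (1) holds.
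\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{sharp}}]
By Lemma \ref{sing}, the points of the second kind in Lemma \ref{estimate} contribute $O(m^{d-2})$ to $C\cdot\Gamma\ge m^{d-1}$. So there is a point of the first kind, and $\psi=\deg\Psi$ is positive. Since $a_i\le\psi/m^{d-2}$, the points of the second kind contribute $O(\psi)$ to $C\cdot\Psi=m\psi$.

Let $Z=\sum a_\beta z_\beta$, summed over the branches of $\Psi$ at points of $C$. Then $Z\ge\sum_p\lambda_p(C\cdot\Psi)_p$. Lemma \ref{estimate} gives two lower bounds, the second by the Cauchy--Schwarz inequality:
\begin{equation}\label{lower}
Z\ge k\psi\,(m-O(1)),\qquad Z\ge\frac{(C\cdot\Psi)^2}{C\cdot D_S}=\frac{m\psi^2}{\deg D_S}.
\end{equation}

If $a_i>0$, then $h_\Psi\Sigma$ is a nonzero section of a sum of copies of $(\End E)^{\otimes k}(\Psi)$ on the normalization of $\Gamma_i$. By Lemma \ref{slopes} it has at most $2kt\deg\Gamma_i+\Psi\cdot\Gamma_i$ zeros. So, by the index theorem,
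\[
Z\le2kt\psi+\Psi^2\le2kt\psi+\psi^2/\theta_S .
\]
By the second bound in \eqref{lower}, the last term is at most $Z\cdot O(1/m)$. The first bound now gives
\[
(m-O(1))(1-O(1/m))\le2t,
\]
which is \eqref{aim}.
\end{proof}

\begin{proof}[{\sc Proof of the upper bound in Theorem 3}]
Let $m\ge\kappa c+b$ with $b$ large. We check the conditions of Proposition \ref{criterion}. Condition (a) is Corollary \ref{stable}, and (b) is Theorem \ref{sharp} with $n=17$. By Lemma \ref{divisors}, Proposition \ref{restr}(2) applies on $X_i$ with $e=\delta m^i$. So $H^1(X_i,(\End\gr E)(-m))=0$ for $i\le d-2$, which gives (c).
\end{proof}

\section{Bundles whose holonomy is not captured}

The three propositions of this section give the lower bounds in Theorem 3. The constants in $O(1)$ depend only on $(X,\Theta)$.

\begin{prop}
Let $X$ be a surface and $C$ a curve of large type $m$. There is a stable bundle $E$ of rank $2$, with trivial determinant and $c(E)=\nu m+O(1)$, such that $E|_C$ is not semistable.
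\end{prop}

\begin{proof}
Fix a line bundle $L$ of degree $\nu$, and let $Z$ consist of $\nu m+1$ general points of $C$. For large $m$, no nonzero section of $K_X\otimes L^2$ vanishes at $\nu m$ of these points. The Serre construction \cite[Chapter 5]{HL} therefore gives a bundle
\[
0\to L^{-1}\to E\to I_Z\otimes L\to0
\]
of charge $\nu m+1-L^2$. A line subsheaf of degree $\ge0$ would give a curve of degree at most $\nu$ through $Z$, but such a curve meets $C$ in at most $\nu m$ points. So $E$ is stable. Finally $E|_C$ contains $L^{-1}|_C(Z)$, which has degree $1$.
\end{proof}

\begin{prop}\label{orth}
Let $X$ be a surface. For all large $m$ there are a curve $C$ of type $m$ and a stable bundle $E$ of rank $3$, with trivial determinant and $c(E)=\delta m/2+O(1)$, such that $C$ does not capture the holonomy of $E$.
\end{prop}

\begin{proof}
We construct $E$ with a quadratic form which has a pole on $X$ but not on $C$.

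(1) Fix a finite map $\phi:X\to\bp^2$ with $\phi^*\co(1)=\co(2j\Theta)$ and $2j\Theta^2>\delta$. Put $G=(\phi^*T_{\bp^2})(-3j)$ and $A=\Sym^2G$. The determinant of $G$ is trivial, so $A$ has a nondegenerate form $q$, the discriminant.

Let $\pi:X'\to X$ be a connected finite \'etale cover, let $N\subset\pi^*A$ be a line subsheaf, and put $l=\deg(\phi\pi)=4j^2\Theta^2\deg\pi$. Taking the norm of a binary quadratic form gives a nonzero map from $\operatorname{Nm}(N)$ to $\Sym^{2l}(T_{\bp^2}(-1))\otimes\co_{\bp^2}(-l)$. By the Euler sequence, negative twists of $\Sym^{2l}(T_{\bp^2}(-1))$ have no sections. Hence $\deg\operatorname{Nm}(N)\le-l$, that is,
\begin{equation}\label{gap}
\deg N\le-2j\Theta^2\deg\pi<-\delta\deg\pi .
\end{equation}

(2) Let $D$ be a curve of degree $\delta$, necessarily integral, with local equation $y$. Let $G'$ be the kernel of a surjection from $G$ to a line bundle on $D$. There are local frames $g_1,g_2$ of $G$ and $g_1,yg_2$ of $G'$. Let $A_-$ and $A_+$ be the intersection and the sum of $A$ and $(\Sym^2G')(D)$. Locally
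\[
A_-=\langle g_1^2,\ g_1g_2,\ yg_2^2\rangle,\qquad A_+=\langle g_1^2/y,\ g_1g_2,\ g_2^2\rangle .
\]
So $A_+/A_-=N_1\oplus N_2$, where $N_1$ and $N_2$ are line bundles on $D$, generated by $g_1^2/y$ and $g_2^2$. None of this depends on $m$.

Take $C$ transversal to $D$, and divide $C\cap D$ into two sets $Z_1,Z_2$ whose sizes differ by at most one. There is a line bundle $P$ on $D$ of degree $\delta m/2+O(1)$ such that both $N_i\otimes P(-Z_i)$ are globally generated. Choose sections $u_i$ of $N_i\otimes P$ which vanish on $Z_i$ and have no common zero. Let $E\subset A_+$ be the inverse image of the subbundle $(u_1,u_2):P^{-1}\to N_1\oplus N_2$. It is locally free with trivial determinant, and $c(E)=\deg P+O(1)$.

(3) Both $E$ and $E^*$ are subsheaves of $A(D)$. By \eqref{gap}, $E$ is stable on every connected finite \'etale cover. So $H^o\subset SL_3$ is irreducible, hence semisimple. If $C$ captured the holonomy, we would therefore have $H_C=H$.

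Locally $E$ is generated by $A_-$ and $e=u_1g_1^2/y+u_2g_2^2$. The form $q$ is regular on $A_-\times E$, and $q(e,e)$ is a unit times $u_1u_2/y$. So, as a section of $\Sym^2E^*$, the form $q$ has a simple pole along $D$. Its restriction to $C$ is regular, because $u_1u_2$ vanishes on $C\cap D$. If $H_C=H$, this restriction extends to a regular form $q_0$ on $X$. Then $q-q_0$ is a nonzero section of $\Sym^2E^*(D-C)$, which is semistable of negative degree. This is absurd.
\end{proof}

\begin{prop}
Let $X=(\bp^1)^d$ with $d\ge3$, and $\Theta=\co(1,\dots,1)$. Then $m_X(c)\ge\kappa c-O(1)$.
\end{prop}

\begin{proof}
Here $\nu=\delta=(d-1)!$. Write $X=Q\times Y$ with $Q=\bp^1\times\bp^1$. Carry out the last construction on $Q$, with $D$ a ruling $y=0$ and $\deg P=(d-1)m/2+O(1)$. We can arrange that $u_1u_2$ is divisible by a squarefree product $\phi_1\cdots\phi_{d-1}$ of forms of degree $m$ on $D$.

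The pull-back of $E$ to $X$ is polystable, since the pulled back metric is Hermite--Einstein. By the K\"unneth formula it has the same holonomy group as $E$, so it is stable. Its charge is $c=(d-1)!\,m/2+O(1)$, so $m=\kappa c+O(1)$.

Put $f_i=\phi_i\psi_i+y\eta_i$, with general forms $\psi_i$ on $Y$ and $\eta_i$ on $X$, so that $f_i$ has multidegree $(m,\dots,m)$. By Bertini's theorem the $f_i$ define a curve $C$ of type $m$, which meets $D\times Y$ transversally at zeros of $u_1u_2$. So $q|_C$ is regular. By Corollary \ref{stable}, $\Sym^2E^*$ is semistable on each $X_i$, and hence no nonzero section of $\Sym^2E^*(D\times Y)$ vanishes on $C$. As before, $q|_C$ does not extend to $X$.
\end{proof}

\section{Miscellaneous remarks}

\begin{rem}
In dimension $d\ge3$ we have shown that the slope $\kappa$ always suffices, and that it is optimal for $(\bp^1)^d$. We do not know the optimal slope for every such $X$, for example for $\bp^3$.
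\end{rem}

\begin{rem}
The constant $b$ in Theorem 3 depends on $(X,\Theta)$. The best coefficient of $c$ in a linear bound valid for all $(X,\Theta)$ lies between $2$ and $256$. We have not determined it.
\end{rem}

\begin{rem}
Although the proof of Theorem \ref{poles} passes through characteristic $p$, the results concern characteristic $0$. In characteristic $p$, strong semistability itself can be lost on smooth plane curves of arbitrarily large degree \cite{Br}.
\end{rem}

\end{document}
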